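# Exact tail asymptotics for mixed character sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\chi$ be a character of order $d\ge2$ modulo a prime $p$. We prove an asymptotic formula for the proportion of arcs $[K/p,(K+1)/p]$ on which $|\sum_{n<p}\chi(n)e(nx)|$ reaches $V\sqrt p$. Previously only the order of magnitude of its logarithm was known. The formula is uniform in $d$. It gives the order of magnitude of the proportion in a range of $V$ that is optimal up to an additive constant. We also show that the maximum of the sum is $O(\sqrt{p\log p})$ for almost all $\chi$.

## 1. Introduction

Write $e(x)=e^{2\pi ix}$ and $f_\chi(x)=\sum_{n=1}^{p-1}\chi(n)e(nx)$, and put
$$\Phi_\chi(V)=\frac1p\#\Big\{K \bmod p:\ \max_{0\le x\le1}\Big|f_\chi\Big(\frac{K+x}p\Big)\Big|\ge V\sqrt p\Big\}.$$
Let $\Phi_\chi^{\rm mid}(V)$ be the same quantity with only $x=1/2$ allowed. Set $\delta=\delta_d=2$ for even $d$, and $\delta=2\cos(\pi/2d)$ for odd $d$.

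### Previous results

For the Legendre symbol, Montgomery [M] proved $\sqrt p\log\log p\ll\max|f_\chi|\ll\sqrt p\log p$ and conjectured that the lower bound is sharp. Tardy [T] proved these bounds for all nonprincipal characters and for incomplete sums. Conrey, Granville, Poonen and Soundararajan [CGPS] estimated $\Phi^{\rm mid}_\chi(V)$ for $d=2$ and fixed $V$.

The best known estimate for $\Phi_\chi$ is due to Iggidr [I, Theorems 1.2 and 1.3]:
$$\Phi_\chi(V)=\exp\big(-e^{\pi V/\delta+O(1)}\big)\qquad\text{for }\ 1\le V\le\frac\delta\pi(\log\log p-2\log\log\log p).\tag{1.1}$$
If $d$ is odd, it must be fixed and the $O(1)$ depends on it. For $d=2$, Iggidr also found the asymptotic of $\log\Phi_\chi^{\rm mid}(V)$ in this range.

Logarithmic asymptotics are known in neighbouring problems. Granville and Lamzouri [GL] treat a single real sum of approximately independent variables. Lebreton [Le] treats the maximum over the length of partial sums of trace functions. In both cases the range falls short of the natural limit by an unbounded amount.

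### New results

Let $\mathbb U_d$ be the group of $d$-th roots of unity and $D=\operatorname{lcm}(2,d)$. Put $\Omega=\mathbb U_d$ for even $d$ and $\Omega=i\mathbb U_d$ for odd $d$. We also allow $d=\infty$, where $\Omega$ is the unit circle and $\delta=2$. For $X$ uniform on $\Omega$, define
$$\xi_\theta=\operatorname{Re}(e^{-i\theta}X),\qquad \alpha_\theta(u)=\log\mathbb E e^{u\xi_\theta},$$
$$A_d=\int_0^\infty\Big(\frac2\delta\alpha_0'(u)-1_{u>1}\Big)\frac{du}u,\qquad C_d=\frac\delta4e^{-\gamma-A_d}.$$
Here $\gamma$ is Euler's constant. We shall see that $C_d\asymp1$.

Throughout, $\nu$ runs over $\mathbb Z+\frac12$. Put
$$\mathcal L(z,\theta)=\prod_\nu\mathbb E\exp\Big(\frac{z\xi_\theta}{\pi\nu}\Big),\qquad \mathcal I(z)=\frac1{2\pi}\int_0^{2\pi}\mathcal L(z,\theta)\,d\theta,$$
$$Y=C_de^{\pi V/\delta},\qquad s=\frac{\pi Y}\delta,\qquad \Psi_d(V)=\sqrt{\pi V/\delta}\;e^{-sV}\mathcal I(s).\tag{1.2}$$

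**Theorem 1.** There is an absolute constant $V_0$ with the following property. Let $\chi$ be a character of any order $d\ge2$ modulo a prime $p$, and suppose that
$$V_0\le V\le\frac\delta\pi\log\log p-V_0.\tag{1.3}$$
Then
$$\Phi_\chi(V)=\Psi_d(V)\Big(1+O\Big(\frac1V+\frac Y{\log p}\Big)\Big).$$
The implied constant is absolute, and the $O$-term has modulus at most $1/2$. The same formula holds for $\Phi_\chi^{\rm mid}(V)$.

**Theorem 2.** For large $V$:

(a) Uniformly in $d$, $\ \Psi_d(V)=\exp(-Y+O(V))$.

(b) For each finite $d$, $\ \Psi_d(V)=\dfrac{D}{\sqrt{2\pi Y}}\,e^{-Y}\,(1+O_d(1/V))$.

(c) Uniformly for $d\ge V^2e^{\pi V/4}$, $\ \Psi_d(V)=\sqrt{\pi V}\exp(-C_\infty e^{\pi V/2})\,(1+O(1/V))$.

These theorems improve (1.1) in three ways.

* **Precision.** We get $\Phi_\chi(V)\sim\Psi_d(V)$ whenever $V\to\infty$ and $\frac\delta\pi\log\log p-V\to\infty$.
* **Uniformity.** All orders are covered, including growing odd orders.
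* **Range.** We get $\Phi_\chi(V)\asymp\Psi_d(V)$ throughout (1.3). This fails at $V=\frac\delta\pi\log\log p+C$ for a large constant $C$, because there $\Psi_d(V)<p^{-2}$ while $p\Phi_\chi(V)$ is an integer.

**Corollary.**

(i) In the range (1.3), $\log\Phi_\chi(V)=-C_de^{\pi V/\delta}+O(V)$, uniformly in $d$.

(ii) For the Legendre symbol, in the range (1.3),
$$\Phi_\chi(V)=\frac{4e^\gamma}\pi\exp\Big(-\frac\pi8e^{\pi V/2-2\gamma}-\frac{\pi V}4\Big)\Big(1+O\Big(\frac1V+\frac{e^{\pi V/2}}{\log p}\Big)\Big).$$

(iii) Order the integers by $3\prec5\prec7\prec\cdots\prec6\prec4\prec2$, and let $\chi,\chi'$ have orders $d\prec d'$. Then $\Phi_\chi(V)<\Phi_{\chi'}(V)$ whenever $V$ satisfies (1.3) for both orders and is large in terms of $d,d'$.

For even $d$, part (i) confirms the expectation in [I] that the constant produced by the lower-bound argument there is the true one. Part (iii) proves, for large $V$, the ordering conjectured in [I, Appendix A].

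We do not prove Montgomery's conjecture. We do improve his upper bound for almost all characters.

**Theorem 3.** For $T\ge\sqrt{\log p}$, all but $O(pe^{-T})$ characters modulo $p$ satisfy $\max_x|f_\chi(x)|\ll T\sqrt p$.

### Method and credit

We compare Laplace transforms with those of a random model, as in [GL], [I] and [Le]. Exponential tilting followed by a local limit theorem goes back to Cramér and Bahadur–Rao; see [IW] for real series with independent coefficients. Using different moments on different blocks is as in [BGGK], and truncating exponentials block by block is as in [RS]. Laplace transforms indexed by a position and a direction are also used in [Le].

There are three further ingredients. A positivity argument finds the optimal direction for odd $d$ (Lemma 2). A Fourier-norm estimate carries the comparison up to $|z|\asymp\log p$ (Proposition 6). An extrapolation argument shows that, on almost all arcs with a large value, the maximum is essentially the midpoint value (Section 6).

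## 2. Conventions and standard tools

Constants $c,C>0$ and implied constants are absolute unless a subscript indicates otherwise. We choose $V_0$ last, so $V$, $s$ and $p$ may be assumed large. We use the following standard facts.

* **Weil** [IK, Theorem 11.23]. If $g\in\mathbb F_p[x]$ is a monic product of linear factors with $n$ distinct roots and is not a $d$-th power, then $|\sum_K\chi(g(K))|\le(n-1)\sqrt p$.
* **Pólya–Vinogradov.** The sum of a nonprincipal $\chi$ over any interval is $O(\sqrt p\log p)$.
* **Khintchine–Hoeffding.** If $Z_j$ are independent and centred with $|Z_j|\le1$, then $\mathbb E|\sum a_jZ_j|^{2k}\le(Ck\sum|a_j|^2)^k$.
* **Selberg** [Va]. For each bounded interval $I$ and $N>0$ there are continuous integrable functions $\psi_-\le1_I\le\psi_+$, with Fourier transforms supported in $[-N,N]$, such that $\int(\psi_+-\psi_-)\ll1/N$.
* **Bessel functions** [W]. We have $e^{u\cos\psi}=\sum_{n\in\mathbb Z}I_n(u)e^{in\psi}$, and
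$$\sqrt{2\pi\zeta}\,I_0(\zeta)=e^\zeta\big(1+O(1/\operatorname{Re}\zeta)\big)\qquad(\operatorname{Re}\zeta\ge1).\tag{2.1}$$
As $u\to+\infty$, the function $\log I_0(u)-u+\frac12\log u$ has an asymptotic expansion in powers of $1/u$, which may be differentiated termwise.

## 3. The random model

Let $h(\theta)$ be the largest value of $\xi_\theta$, and put
$$w(\theta)=h(\theta)+h(\theta+\pi),\qquad\beta_\theta(u)=\alpha_\theta(u)+\alpha_\theta(-u),$$
$$\Lambda(s,\theta)=\log\mathcal L(s,\theta)=\sum_{\nu>0}\beta_\theta\Big(\frac s{\pi\nu}\Big).$$
In Lemmas 2 and 3, $s$ is an arbitrary large real number.

Since $\xi_\theta$ is centred and bounded by $1$, we have $\alpha_\theta(0)=\alpha_\theta'(0)=0$, $|\alpha'_\theta|\le1$ and $0\le\alpha_\theta''\le1$. Also $\alpha_\theta(-u)=\alpha_{\theta+\pi}(u)$. Let $\mathbb E_u$ and $\mathbb P_u$ refer to the law of $X$ weighted by $e^{u\xi_\theta-\alpha_\theta(u)}$. Put $\ell(u)=\log(2+u)/(1+u)$.

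**Lemma 1.** For $u>0$, all $\theta$ and all $d\le\infty$,
$$e^{uh(\theta)}\le(1+Cu)\,\mathbb Ee^{u\xi_\theta},\tag{3.1}$$
$$\alpha_\theta'(u)=h(\theta)+O(\ell(u)),\qquad \mathbb E_u|\xi_\theta-\mathbb E_u\xi_\theta|^3\ll\ell(u)^3.\tag{3.2}$$

*Proof.* Everything is clear for $u\le1$. For $u>1$, a proportion $\gg1/u$ of $\Omega$ lies within $1/u$ of a maximising point, which gives (3.1). It follows that $\mathbb P_u(h(\theta)-\xi_\theta\ge y)\le(1+Cu)e^{-uy}$. Integrating gives $\mathbb E_u(h(\theta)-\xi_\theta)^k\ll\ell(u)^k$ for $k=1,3$, and (3.2) follows. ∎

The variable $\xi_0$ is symmetric, and $h(0)=\delta/2$. So (3.2) shows that $A_d\ll1$ and $C_d\asymp1$.

For finite $d$, let $x_+$ and $x_-$ be the points of $\Omega$ with largest and smallest real part. For even $d$ they are $1$ and $-1$. For odd $d$, $x_+$ is one of $e^{\pm i\pi/2d}$ and $x_-=-\overline{x_+}$. These points maximise and minimise $\xi_\theta$ when $|\theta|\le\pi/D$. Hence
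$$w(\theta)=\delta\cos\theta,\qquad |h(\theta)-h(\theta+\pi)|\ll|\theta|/d\qquad(|\theta|\le\pi/D).\tag{3.3}$$

**Lemma 2.** Let $d$ be finite. Then $\mathcal L(z,\theta)$ is even and $2\pi/D$-periodic in $\theta$, and $\beta_\theta(u)\le\beta_0(u)$ for $u\ge 0$. For $|\theta|\le\pi/D$, the quantity $\Delta(s,\theta)=\Lambda(s,0)-\Lambda(s,\theta)$ satisfies
$$\Delta(s,\theta)\ge cs\theta^2\Big(1+\frac{\log s}{d^2}\Big)-O(\log s),\tag{3.4}$$
$$\Delta(s,\theta)=\frac{\delta s}\pi(1-\cos\theta)\big(\log s+O_d(1)\big).\tag{3.5}$$

*Proof.* Let $Z=X-X'$, where $X'$ is an independent copy of $X$. Then
$$e^{\beta_\theta(u)}=\sum_{a,b\ge0}\frac{(u/2)^{a+b}}{a!\,b!}\,\mathbb E[Z^a\bar Z^b]\,e^{i(b-a)\theta}.\tag{3.6}$$
We claim that $\mathbb E[Z^a\bar Z^b]$ is nonnegative and vanishes unless $D\mid a-b$.

For even $d$, $Z$ has the law of $X+X'$, and the claim follows by expanding. For odd $d$, squaring is a bijection of $\mathbb U_d$. So we may write $X=iUU'$ and $X'=iU\overline{U'}$, with $U,U'$ independent and uniform on $\mathbb U_d$. Then $Z=-2U\operatorname{Im}U'$, and
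$$\mathbb E[Z^a\bar Z^b]=\mathbb E[U^{a-b}]\;\mathbb E[(-2\operatorname{Im}U')^{a+b}].$$
Since $\operatorname{Im}U'$ is symmetric, the claim follows. By (3.6), this proves the first assertions of the lemma. It also shows that
$$\beta_0(u)-\beta_\theta(u)\ll u^2\theta^2\qquad(0\le u\le1).\tag{3.7}$$

Now let $u>0$ and $|\theta|\le\pi/D$. Write $\beta_\theta(u)=u\delta\cos\theta+\log\phi(\theta)$, where
$$\phi(\theta)=\mathbb E\exp\big(-u\operatorname{Re}(e^{-i\theta}(\delta-Z))\big),\qquad \delta-Z=(x_+-X)-(x_--X').$$
The function $\phi$ is even, and $d^{-2}\le\phi\le1$.

Suppose $|\theta|\le\pi/2D$. Then $e^{i\theta}$ is at angle at most $3\pi/4d$ from $x_+$, and at least $5\pi/4d$ from every other point of $\Omega$. The same holds for $-e^{i\theta}$ and $x_-$. So $\operatorname{Re}(e^{-i\theta}(\delta-Z))\gg d^{-2}$ unless $Z=\delta$. Therefore
$$\phi'\ll ue^{-cu/d^2}\ll d^2,\qquad\phi''\ll(u+u^2)e^{-cu/d^2}\ll d^4,\qquad(\log\phi)''\ll d^8.$$
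Taylor's theorem gives
$$\beta_0(u)-\beta_\theta(u)=u\delta(1-\cos\theta)+O(d^8\theta^2).\tag{3.8}$$
This also holds for $\pi/2D\le|\theta|\le\pi/D$, since $|\log\phi|\le2\log d$.

Using (3.8) for $\nu\le s$ and (3.7) for $\nu>s$ proves (3.5).

For (3.4), recall that every $\nu>0$ contributes nonnegatively to $\Delta$. If $d\le s^{1/20}$, then by (3.8) the terms $\nu\le\sqrt s$ give $\Delta\gg s\theta^2\log s$. If $d>s^{1/20}$, then $d^{-2}\log s\ll1$, and by (3.1) and (3.3) the term $\nu=1/2$ gives $\Delta\ge cs\theta^2-O(\log s)$. ∎

**Lemma 3.** Let primes denote $s$-derivatives. Uniformly in $\theta$ and $d\le\infty$,
$$s\Lambda'(s,\theta)-\Lambda(s,\theta)=\frac{w(\theta)s}\pi+O(\log s),\tag{3.9}$$
$$s^2\Lambda''(s,\theta)=\frac{w(\theta)s}\pi+O(\sqrt s\log s),\tag{3.10}$$
$$\Lambda(s,0)=\frac{\delta s}\pi\Big(\log\frac{\delta s}{\pi C_d}-1\Big)+E_d(s),\qquad E_d(s)\ll\log s.\tag{3.11}$$
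Moreover $E_d(s)\ll_d1/s$ for finite $d$, and $E_\infty(s)=\frac12\log2+O(1/s)$.

*Proof.* Put $R=s/\pi$ and $g(u)=u\beta_\theta'(u)-\beta_\theta(u)$. The left side of (3.9) is $\sum_{\nu>0}g(R/\nu)$. Since $g'=u\beta_\theta''$, the function $g$ is nondecreasing and $0\le g(u)\le u^2$. By (3.1) and $\beta'_\theta\le w(\theta)$, we also have $g(u)\ll\log(2+u)$. Finally,
$$\int_0^\infty g(1/y)\,dy=\Big[\frac{\beta_\theta(u)}u\Big]_0^\infty=w(\theta).$$
Comparing the monotone sum with its integral gives (3.9).

Let $\varepsilon(s)$ be the error term in (3.9). Dividing by $s^2$ and integrating, we find a constant $b=b(d,\theta)$ such that
$$\Lambda=\frac w\pi s\log s+bs-s\int_s^\infty\frac{\varepsilon(x)}{x^2}\,dx,\qquad\Lambda'=\frac w\pi(\log s+1)+b+O\Big(\frac{\log s}s\Big).\tag{3.12}$$
By (3.2),
$$|\Lambda'''|\ll\sum_{\nu>0}\nu^{-3}\ell(R/\nu)^3\ll s^{-2}.\tag{3.13}$$
Taking the difference of $\Lambda'$ at $s+\sqrt s$ and at $s$ now gives (3.10).

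To identify $b(d,0)$, write $\rho=2\alpha_0'/\delta$. We have $\sum_{0<\nu<R}1/\nu=\log(4R)+\gamma+o(1)$. The expression $\sum_{\nu>0}(\rho(R/\nu)-1_{\nu<R})/\nu$ is a Riemann sum that tends to $A_d$; its two ends are controlled by (3.2) and by $\rho(u)\ll u$. Hence
$$\Lambda'(s,0)=\frac\delta\pi\sum_{\nu>0}\frac{\rho(R/\nu)}\nu=\frac\delta\pi\log\frac{\delta R}{C_d}+o(1).$$
Comparison with (3.12) proves (3.11), with $E_d(s)=-s\int_s^\infty\varepsilon(x)x^{-2}dx$.

For the last assertions, take $\theta=0$ and use the midpoint rule
$$\sum_{\nu>0}G(\nu/R)=R\int_0^\infty G+O\Big(\frac1R\int_0^\infty|G''|\Big).$$
For finite $d$, apply it to $G(y)=g(1/y)$. Here $G''$ is integrable, because $g$ is analytic at $0$ and $g',g''$ decay exponentially at infinity. Thus $\varepsilon(s)\ll_d1/s$.

For $d=\infty$ we have $\beta_0=2\log I_0$. The asymptotic expansion of $I_0$ shows that $G(y)=g(1/y)-\frac12\log(1+y^{-2})$ has integrable second derivative. Also
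$$\sum_{\nu>0}\log(1+R^2/\nu^2)=\log\cosh\pi R,\qquad\int_0^\infty\log(1+y^{-2})\,dy=\pi.$$
Thus $\varepsilon(s)=-\frac12\log2+O(1/s)$. ∎

From now on $d$ is finite and $s$ is given by (1.2). Then $\log s=\pi V/\delta+O(1)$, and (3.11) becomes
$$\Lambda(s,0)=sV-Y+E_d(s).\tag{3.14}$$

**Lemma 4.** We have $s^{-2}\mathcal L(s,0)\ll\mathcal I(s)\le\mathcal L(s,0)$. For real $y$,
$$e^{-isyV}\frac{\mathcal I(s+isy)}{\mathcal I(s)}=\begin{cases}e^{-Yy^2/2}+O(s^{-1/3})&\text{if }|y|\le s^{-1/2}\log s,\\ O(s^{-10})&\text{otherwise.}\end{cases}$$

*Proof.* The upper bound for $\mathcal I(s)$ follows from Lemma 2. Next,
$$|\partial_\theta\alpha_\theta(u)|=|u\,\mathbb E_u\xi_{\theta+\pi/2}|\ll\min(|u|,u^2),$$
so $\partial_\theta\Lambda\ll s\log s$. Integrating over $|\theta|\le s^{-2}$ gives the lower bound.

Since $|\mathcal L(s+isy,\theta)|\le\mathcal L(s,\theta)$, the angles with $\Delta(s,\theta)>20\log s$ contribute $O(s^{-18}\mathcal I(s))$ to both integrals. It therefore suffices to prove the stated estimate for the ratio $\mathcal L(s+isy,\theta)/\mathcal L(s,\theta)$, when $|\theta|\le\pi/D$ and $\Delta(s,\theta)\le20\log s$.

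For these angles, (3.4) gives $\theta^2\ll s^{-1}\log s$. By (3.3), (3.9), (3.10) and (3.14),
$$s\Lambda'(s,\theta)=sV+O(\log s),\qquad s^2\Lambda''(s,\theta)=Y+O(\sqrt s\log s).$$
With $u_\nu=s/(\pi\nu)$, the ratio equals $\prod_\nu\mathbb E_{u_\nu}e^{iyu_\nu\xi_\theta}$. Replace each factor by the Gaussian characteristic function with the same mean and variance. By (3.2) and the sum estimate in (3.13), the total error is $O(s|y|^3)$. So the ratio is
$$\exp\big(iys\Lambda'-\tfrac12y^2s^2\Lambda''\big)+O(s|y|^3),$$
which proves the first case.

For the second case, keep only the factors with $|\nu|\ge s\max(1,|y|)$. The variance of $\xi_\theta$ is $1/2$ for $d\ge3$, and is $\cos^2\theta\ge1/2$ for $d=2$. It remains $\gg1$ after tilting, because $|u_\nu|\le1$. As $|yu_\nu|\le1/\pi$, each of these factors has modulus at most $1-c(yu_\nu)^2$. Their product is at most $\exp(-cs\min(y^2,|y|))\le\exp(-c\log^2s)$. ∎

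### Proof of Theorem 2

Part (a) follows from (3.14) and Lemma 4.

For (b), periodicity and (3.5) give
$$\frac{\mathcal I(s)}{\mathcal L(s,0)}=\frac D{2\pi}\int_{-\pi/D}^{\pi/D}e^{-Y(1-\cos\theta)(\pi V/\delta+O_d(1))}\,d\theta=\frac{D\,(1+O_d(1/V))}{\sqrt{2\pi Y\cdot\pi V/\delta}}.$$
Now use (3.14) and $E_d(s)\ll_d1/s$.

In (c) we have $s\asymp e^{\pi V/2}$, $d\gg\sqrt s\log^2s$ and $\delta=2+O(1/s)$. For $0<u\le s$, the generating function of the $I_n$ and (3.1) give
$$|\mathbb Ee^{\pm u\xi_\theta}-I_0(u)|\le2\sum_{n\ge d}I_n(u)\le2\exp\big(u\cosh(s^{-1/2})-ds^{-1/2}\big)\ll s^{-3}I_0(u).$$
For $u\le1$ we gain a further factor $u^2$, since $I_n(u)\le u^2I_n(1)$ for $n\ge2$. Summing over $\nu$, we get $\Lambda(s,\theta)=\Lambda_\infty(s)+O(s^{-2})$ for all $\theta$, where $\Lambda_\infty$ corresponds to $d=\infty$.

Put $Y_\infty=C_\infty e^{\pi V/2}$ and $q=2s/(\pi Y_\infty)$. Lemma 3 gives
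$$\Lambda_\infty(s)-sV=Y_\infty q(\log q-1)+\tfrac12\log2+O(1/s).$$
By (3.14), the left side is also $-Y+O(\log s)=-Y_\infty q+O(\log s)$. Hence $\log q\ll s^{-1}\log s$, and so $q(\log q-1)=-1+O(s^{-2}\log^2s)$. It follows that $e^{-sV}\mathcal I(s)=\sqrt2\,e^{-Y_\infty}(1+O(1/V))$, which proves (c). ∎

## 4. From characters to the model

We use a known expansion; see [M], [CGPS] and [BKS]. For $0<x,y<1$,
$$e(xy)=\frac{e(x)-1}{2\pi i}\sum_{j\in\mathbb Z}\frac{e(-jy)}{j+x},$$
with symmetric summation. Take $y=n/p$ and $x=\frac12+t$, and evaluate the resulting Gauss sums. Put $X_\nu=\bar\chi(K-\nu+\frac12)$ for even $d$, and $i$ times this for odd $d$. We obtain $|f_\chi((K+\frac12+t)/p)|=\sqrt p\,|F(t)|$, where
$$F(t)=\sum_\nu\Big(\frac{\cos\pi t}{\pi\nu}+r_\nu(t)\Big)X_\nu,\qquad r_\nu(t)=-\frac{t\cos\pi t}{\pi\nu(\nu+t)}.\tag{4.1}$$
By continuity this holds for $|t|\le1/2$. On that interval, $|r_\nu(t)|\le|t|\nu^{-2}$ and $r_\nu'(t)\ll\nu^{-2}$.

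Under the symbol $\mathbb E$, the $X_\nu$ will instead denote independent copies of $X$. Consider a monomial in $n$ of the variables $X_\nu$, $|\nu|<p/2$, and their conjugates. Weil's bound gives
$$\frac1p\sum_K(\text{monomial})=\mathbb E(\text{monomial})+O(np^{-1/2}).\tag{4.2}$$

Let $L=\log p$. For $m\ge1$ with $2^mL<p/2$, put
$$\mathcal B_m=\{\nu:2^{m-1}L<|\nu|\le2^mL\},\qquad S_m=\sum_{\nu\in\mathcal B_m}\frac{X_\nu}{\pi\nu}.$$
Let $m_0$ be the least integer with $2^{m_0}\ge L^{200}$, and put $J=2^{m_0}L$.

Call $K$, or a point of the model, *good* if $X_\nu\ne0$ for all $|\nu|\le J$ and $|S_m|\le b_0\,2^{-m/16}$ for all $m$. Here $b_0\ge1$ is a large absolute constant. Write $\mathbb E^*=\frac1p\sum_{K\text{ good}}$, and let $\mathbb P^*$ be the corresponding measure.

**Lemma 5.** The proportion of bad $K$ and the probability of the bad event in the model are both $O(p^{-1/4})$.

*Proof.* Take $k=\lceil L/m\rceil$. In the model,
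$$\mathbb E|S_m|^{2k}\le\big(Ck/(2^mL)\big)^k\le(b_0^22^{-m})^k.$$
The coefficients of $S_m$ have total modulus at most $1$. So by (4.2), the average over $K$ differs from this moment by $O(Lp^{-1/2})$.

We have $p^{\log2}\le2^{mk}\le p^{1.7}$. By Markov's inequality, the $m$-th condition fails on a set of measure
$$\ll2^{-7mk/8}+Lp^{-1/2}2^{mk/8}\ll p^{-0.28}.$$
There are $O(L)$ values of $m$, and the nonvanishing condition excludes only $O(J)$ values of $K$. ∎

**Proposition 6.** There is an absolute constant $c_0\in(0,1)$ with the following property. Let $a_\nu$ be real numbers with $|a_\nu-\kappa/(\pi\nu)|\le\nu^{-2}$ for some $\kappa\in[0,1]$, and let $W=\operatorname{Re}(e^{-i\theta}\sum_\nu a_\nu X_\nu)$. Then for $|z|\le c_0L$ and $\sigma=\operatorname{Re}z$,
$$\mathbb E^*e^{zW}=\mathbb Ee^{zW}+O\big(L^{-10}\,\mathbb Ee^{\sigma W}\big).$$

*Proof.* For good $K$, the terms with $|\nu|>J$ contribute $O(L^{-12})$ to $W$; here Pólya–Vinogradov handles the terms beyond the last block. In the model, these terms multiply $\mathbb Ee^{zW}$ by $1+O(|z|^2/J)$. So it suffices to prove the proposition with $W$ truncated to $|\nu|\le J$.

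Write $W=W_0+W_1+\dots+W_{m_0}$, where $W_0$ contains the terms $|\nu|\le L$ and $W_m$ contains those in $\mathcal B_m$. Put $Q=\mathbb Ee^{\sigma W}$. Independence and Jensen's inequality give $\mathbb Ee^{\sigma W_0}\le Q$.

Any function $P$ of the variables $X_\nu\in\Omega$, $|\nu|\le J$, has a unique expansion in the monomials $\prod X_\nu^{n_\nu}$ with $-d/2<n_\nu\le d/2$. Let $\|P\|$ be the sum of the moduli of its coefficients. This norm is submultiplicative and dominates $\max|P|$. By (4.2) and Lemma 5,
$$\mathbb E^*P=\mathbb E[1_{\rm good}P]+O(p^{-1/4}\|P\|).\tag{4.3}$$

*The terms $|\nu|\le L$.* For $v\in\mathbb C$, consider $g=e^{v\xi_\theta}=\sum_ng_nX^n$ as a function on $\Omega$. We have $|e^a-e^b|\le|a-b|\max(|e^a|,|e^b|)$. So the values of $g$ at adjacent points of $\Omega$ differ by at most $(2\pi|v|/d)\max_\Omega|g|$. Parseval's identity and $|e(n/d)-1|\ge4|n|/d$ then give
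$$\sum_nn^2|g_n|^2\le\big(\tfrac\pi2|v|\max_\Omega|g|\big)^2.$$
By Cauchy–Schwarz and (3.1),
$$\|g\|\le(1+3|v|)\max_\Omega|g|\le(1+C|v|)^2\,\mathbb E|g|.$$
Apply this with $v=za_\nu\ll c_0L/|\nu|$ for each $|\nu|\le L$. Since $\log(1+x)\le\sqrt x$, we obtain
$$\|e^{zW_0}\|\le e^{O(\sqrt{c_0}L)}\,Q.\tag{4.4}$$

*The blocks.* For $1\le m\le m_0$, put
$$k_m=\lceil\sqrt{c_0}\,L/m^2\rceil,\qquad P_m=\sum_{n\le k_m}\frac{(zW_m)^n}{n!}.$$
At good points, $|zW_m|\ll c_0L2^{-m/16}$. Thus $|zW_m|\le k_m/10$ if $c_0$ is small, and hence $P_m=e^{zW_m}(1+O(e^{-k_m}))$. On the other hand, $\|zW_m\|\le Cc_0L$, so
$$\|P_m\|\le\sum_{n\le k_m}\frac{(Cc_0L)^n}{n!}\le m^{2k_m}\exp(Cc_0L/m^2).$$
Since $\sum m^{-2}\log m$ converges and $m_0\ll\log L$, we get $\prod_m\|P_m\|\le e^{O(\sqrt{c_0}L)}$.

*Conclusion.* Let $P=e^{zW_0}\prod_mP_m$. If $c_0$ is small, the last bound and (4.4) give $\|P\|\le p^{1/10}Q$. At good points, $P=e^{zW}(1+O(L^{-10}))$.

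In the model, $W_0$ is independent of the variables that determine $W-W_0$ and the bad event. So Cauchy–Schwarz gives
$$\mathbb E[1_{\rm bad}e^{\sigma W}]\ll Qp^{-1/8}\big(\mathbb Ee^{2\sigma(W-W_0)}\big)^{1/2}\ll Qp^{-1/8}e^{O(\sigma^2/L)}\ll Qp^{-1/10}.$$
Now (4.3) yields
$$\mathbb E^*e^{zW}=\mathbb Ee^{zW}+O\big(L^{-10}(Q+\mathbb E^*e^{\sigma W})\big).$$
The case $z=\sigma$ shows that $\mathbb E^*e^{\sigma W}\ll Q$, and the proposition follows. ∎

## 5. The midpoints

Assume (1.3) and put $N=\min(V,\,c_0L/2s)$. Since $s\ll e^{-\pi V_0/2}L$, the number $N$ is large when $V_0$ is. Also $1/N\asymp1/V+Y/L$.

**Proposition 7.** For $|v|\le1$,
$$\mathbb P^*\big(|F(0)|\ge V+v/s\big)=\Psi_d(V)\big(e^{-v}+O(1/N)\big).$$

*Proof.* Write $r=|F(0)|$. Let $z=s(1+iy)$ with $|y|\le N$, so that $|z|\le c_0L$. Apply Proposition 6 with $a_\nu=1/(\pi\nu)$ and average over $\theta$. This gives
$$\mathbb E^*I_0(zr)=\mathcal I(z)+O(s^{-10}\mathcal I(s)).$$
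The $K$ with $r<1$ contribute at most $e^s$. This is absorbed by the error term, since $\log\mathcal I(s)=sV+O(s)$.

Define a finite positive measure $\mu$ on $\mathbb R$ by
$$\int\psi\,d\mu=\frac{\mathbb E^*\big[1_{r\ge1}\,r^{-1/2}e^{sr}\,\psi(s(r-V))\big]}{\sqrt{2\pi s}\;\mathcal I(s)}.$$
By (2.1), its Fourier transform $\hat\mu(y)=\int e^{ixy}d\mu(x)$ satisfies
$$\hat\mu(y)=\sqrt{1+iy}\,\Big(e^{-isyV}\frac{\mathcal I(z)}{\mathcal I(s)}+O(s^{-10})\Big)+O\Big(\frac{\hat\mu(0)}s\Big).$$
Taking $y=0$ shows that $\hat\mu(0)\ll1$. Lemma 4 then gives
$$\int_{-N}^N\big|\hat\mu(y)-e^{-Yy^2/2}\big|\,dy\ll s^{-5/6}\log s+N/s\ll s^{-3/4}.$$

Let $\mu_0$ be the centred Gaussian law of variance $Y$. For $b\ge v$, let $\psi_\pm$ be Selberg's functions for $[v,b]$. Their Fourier transforms are $O(b+2)$. So Fourier inversion gives
$$\int\psi_\pm\,d\mu=\int\psi_\pm\,d\mu_0+O\big((b+2)s^{-3/4}\big).$$
The density of $\mu_0$ is at most $(2\pi Y)^{-1/2}$, and it equals $(2\pi Y)^{-1/2}(1+O(x^2/Y))$. Hence
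$$\mu([v,b])=\frac{b-v+O((b+2)^3/N)}{\sqrt{2\pi Y}}.\tag{5.1}$$

Finally, put $\psi(x)=e^{-x}(1+x/(sV))^{1/2}$. By the definition of $\mu$,
$$\mathbb P^*(r\ge V+v/s)=\sqrt{2\pi sV}\,e^{-sV}\mathcal I(s)\int_{[v,\infty)}\psi\,d\mu.$$
By (5.1), the integral equals
$$-\int_v^\infty\psi'(b)\,\mu([v,b])\,db=\frac{e^{-v}+O(1/N)}{\sqrt{2\pi Y}}.$$
Since $s/Y=\pi/\delta$, the proposition follows. ∎

## 6. From midpoints to arcs

Let $M=\max_{|t|\le1/2}|F(t)|$. Changing $V$ by $1/s$ changes the tail by a constant factor. We must therefore show that $M-|F(0)|=o(1/s)$ on the arcs that matter. We magnify this difference by considering
$$G_{\lambda,t}=F(0)+\lambda\big(F(t)-F(0)\big).$$

**Lemma 8.** There is an absolute constant $c_1>0$ with the following property. Suppose that either $\lambda=1$ and $|t|\le1/2$, or $\lambda=c_1V^2$ and $|t|\le V^{-3}$. Then for every $\theta$,
$$\mathbb E^*\exp\big(s\operatorname{Re}(e^{-i\theta}G_{\lambda,t})\big)\le\mathcal L(s,0)\exp\big(-c\lambda t^2sV+O(V)\big).$$

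*Proof.* By (4.1), the coefficients of $G_{\lambda,t}$ are
$$a_\nu=\frac\kappa{\pi\nu}+\lambda r_\nu(t),\qquad\kappa=1-\lambda(1-\cos\pi t)\in[0,1].$$
Proposition 6 applies, so it suffices to bound $\Gamma=\sum_\nu\alpha_\theta(sa_\nu)$. By convexity and (3.14),
$$\Lambda(\kappa s,0)\le\kappa\Lambda(s,0)\le\Lambda(s,0)-c\lambda t^2sV.\tag{6.1}$$

If $\lambda=1$ and $|t|>1/40$, then $|\alpha_\theta'|\le1$ and Lemma 2 give $\Gamma\le\Lambda(\kappa s,0)+O(s)$. The result then follows from (6.1).

In the remaining cases $\lambda|t|\le1/40$, and so $\kappa\ge0.95$. Every number between $\kappa s/(\pi\nu)$ and $sa_\nu$ has the sign of $\nu$ and has size $\asymp s/|\nu|$. The mean value theorem and (3.2) give
$$\Gamma-\Lambda(\kappa s,\theta)=s\lambda\Big(h(\theta)\sum_{\nu>0}r_\nu(t)-h(\theta+\pi)\sum_{\nu<0}r_\nu(t)\Big)+O\Big(s\lambda|t|\sum_{\nu>0}\frac{\ell(s/\nu)}{\nu^2}\Big).$$
The last sum is $O(V^2/s)$, and $r_\nu(t)-r_{-\nu}(t)\ll t^2|\nu|^{-3}$. Therefore
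$$\Gamma=\Lambda(\kappa s,\theta)+O\big(s\lambda|t|\,|h(\theta)-h(\theta+\pi)|+s\lambda t^2+\lambda|t|V^2\big).$$
Both $\Lambda(\kappa s,\theta)$ and $|h(\theta)-h(\theta+\pi)|$ have period $2\pi/D$. So in bounding the right side we may assume $|\theta|\le\pi/D$. By (3.3), (3.4) and (6.1),
$$\Gamma\le\Lambda(s,0)-csV\Big(\lambda t^2+\frac{\theta^2}{d^2}\Big)+O\Big(\frac{s\lambda|t\theta|}d+s\lambda t^2+\lambda|t|V^2+V\Big).$$
Now
$$\frac{\lambda|t\theta|}d\le\sqrt\lambda\,\Big(\lambda t^2+\frac{\theta^2}{d^2}\Big),\qquad\sqrt\lambda\le\sqrt{c_1}\,V,$$
and $\lambda|t|V^2\le1+\lambda^2t^2V^4\le1+s\lambda t^2$. If $c_1$ is small and $V$ is large, the negative term absorbs every error except $O(V)$. ∎

**Proposition 9.** For a sufficiently large absolute constant $B$,
$$\mathbb P^*\Big(M\ge V,\ \ |F(0)|<V-\frac B{sV}\Big)\ll\frac{\Psi_d(V)}s.$$

*Proof.* Take a grid of mesh $s^{-2}$ in $[-\frac12,\frac12]\times[0,2\pi]$. It has $O(s^4)$ points $(t,\theta)$. If $M\ge V$, then by (4.1) both partial derivatives of $\operatorname{Re}(e^{-i\theta}F(t))$ are $O(M)$. So on the event in question, some grid point satisfies
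$$\operatorname{Re}(e^{-i\theta}F(t))\ge M(1-O(s^{-2}))\ge V-O(Vs^{-2}).$$

Suppose this grid point has $|t|>V^{-3}$. By Markov's inequality and Lemma 8 with $\lambda=1$, its contribution is at most
$$e^{-sV}\mathcal L(s,0)\exp\big(-csV^{-5}+O(V)\big).$$

Suppose instead that $|t|\le V^{-3}$, and take $\lambda=c_1V^2$. On our event,
$$\operatorname{Re}(e^{-i\theta}G_{\lambda,t})\ge\lambda\operatorname{Re}(e^{-i\theta}F(t))-(\lambda-1)|F(0)|\ge V+\frac{(\lambda-1)B}{sV}-O\Big(\frac1s\Big).$$
By Markov's inequality and Lemma 8, the contribution of this grid point is at most
$$e^{-sV}\mathcal L(s,0)\exp\big(-\tfrac12c_1BV+O(V)\big).$$

Recall that $\log s\asymp V$. If $B$ is large, the sum over the grid is $O(s^{-3}e^{-sV}\mathcal L(s,0))$. By Lemma 4, this is $O(\Psi_d(V)/s)$. ∎

### Proof of Theorem 1

By Lemma 5 and Proposition 9,
$$\mathbb P^*(|F(0)|\ge V)\le\Phi_\chi^{\rm mid}(V)\le\Phi_\chi(V)\le\mathbb P^*\Big(|F(0)|\ge V-\frac B{sV}\Big)+O\Big(\frac{\Psi_d(V)}s+p^{-1/4}\Big).$$
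If $V_0$ is large, Theorem 2(a) and (1.3) give $\Psi_d(V)\ge e^{-2Y}\ge p^{-1/8}$. So the last error term is $O(\Psi_d(V)/V)$.

Apply Proposition 7 with $v=0$ and with $v=-B/V$. Both ends of the chain equal $\Psi_d(V)(1+O(1/N))$. For large $V_0$, the relative error is at most $1/2$. ∎

### Proof of the Corollary

Part (i) follows from Theorems 1 and 2(a).

For (ii), we have $D=2$ and $\alpha_0'=\tanh$. Integration by parts and a classical integral [GR, 4.371] give
$$A_2=-\int_0^\infty\frac{\log u}{\cosh^2u}\,du=\gamma+\log\frac4\pi.$$
Thus $C_2=\frac\pi8e^{-2\gamma}$, and Theorems 1 and 2(b) give the formula.

For (iii), $\delta_d$ increases strictly along the odd integers and stays below $2$. So by (i), it remains to show that $C_d$ increases strictly along the even integers. As observed in [I], for even $d$ and $u>0$ the quantity
$$\alpha_0^{(d)}(u)=\log\Big(I_0(u)+2\sum_{n\ge1}I_{nd}(u)\Big)$$
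decreases in $d$. It does so strictly, because $I_n(u)$ decreases strictly in $n\ge 0$. For even $d_1<d_2$, integration by parts gives
$$A_{d_1}-A_{d_2}=\int_0^\infty\big(\alpha_0^{(d_1)}(u)-\alpha_0^{(d_2)}(u)\big)\frac{du}{u^2}>0.$$
Hence $C_{d_1}<C_{d_2}$. ∎

## 7. Proof of Theorem 3

We use the moment-and-shift argument of Davenport and Erdős [DE], with an additional average over $\chi$. Let $H$ be a power of $2$ with $e^{3T}\le H\le\sqrt p$, and put
$$S_\chi(K)=\frac1H\sum_{j=1}^H\chi(K+j),\qquad k=\Big\lceil\frac{2L}{\log H}\Big\rceil,\qquad\epsilon_H=H^{-1/(4k+2)}.$$
Then $k\le H^{1/6}$ and $\epsilon_H\le\exp(-(\log H)^2/(14L))$.

The congruence $\prod_{i\le k}(K+j_i)\equiv\prod_{i\le k}(K+j_i')\pmod p$ has at most $k$ solutions $K$, unless $(j_i')$ is a permutation of $(j_i)$. By orthogonality of characters,
$$\sum_\chi\sum_K|S_\chi(K)|^{2k}\le p\,\big(p\,k!\,H^{-k}+k\big)\le2kp.$$

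Shifting $K$ by one changes $S_\chi(K)$ by at most $2/H$. So if $|S_\chi(K)|\ge2\epsilon_H$ for one $K$, then $|S_\chi(K)|\ge\epsilon_H$ for at least $\epsilon_HH/2$ values of $K$. The number of such characters is therefore at most
$$4kp\,\epsilon_H^{-2k-1}H^{-1}=4kpH^{-1/2}\ll pH^{-1/3}.$$
Summing over $H$, we discard $O(pe^{-T})$ characters.

If $T>L/6$, there is no such $H$ and the theorem follows from the bound $|F(t)|\ll L$, which holds for every nonprincipal $\chi$. (In Theorem 3, as throughout the paper, the principal character is excluded.) Otherwise, let $\chi$ be a nonprincipal character that was not discarded. For each $H=2^m$ as above, its sum over any interval of length $O(4^m)$ is $O(\epsilon_H4^m+2^m)$. By partial summation, the terms $4^m<|\nu|\le4^{m+1}$ contribute $O(\epsilon_H+2^{-m})$ to $F(0)$.

The terms with $|\nu|\ll e^{6T}$ contribute $O(T)$ trivially. The terms beyond the last block have $|\nu|>p$ and contribute $O(1)$ by Pólya–Vinogradov. By (4.1), for all $K$ and $t$,
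$$|F(t)|\le|F(0)|+O(1)\ll T+\sum_{m\ge1}e^{-cm^2/L}\ll T+\sqrt L\ll T.\qquad∎$$
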